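# The join formula for cohomological supports, without finiteness hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a Koszul complex over a local ring $R$. Iyengar, Pollitz and Sanders proved that the cohomological support of $M\otimes^{\mathrm L}_EN$ is the join of the supports of $M$ and $N$ when both are perfect over $R$. They asked whether the same formula holds for $\operatorname{RHom}_E(M,N)$ when this complex is not itself perfect over $R$. We prove both formulas over every local ring and for all dg modules with bounded homology, finitely generated or not. Boundedness cannot be dropped. If supports are instead defined by annihilators, both formulas hold for all dg modules.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a commutative noetherian local ring. Fix $f_1,\dots,f_c\in\mathfrak m$ with $c\ge1$, and let
$$E=R\langle e_1,\dots,e_c\mid \partial e_i=f_i\rangle$$
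be the Koszul complex. In the derived category $\mathsf D(E)$ we write $\otimes$ for $\otimes^{\mathrm L}_E$ and $\operatorname{RHom}$ for $\operatorname{RHom}_E$. Upper and lower gradings are related by $X^i=X_{-i}$. An object $X$ is *bounded* if $H_i(X)=0$ for $|i|\gg0$; no finite generation is implied.

Let $S=k[\chi_1,\dots,\chi_c]$ be the ring of cohomology operators, with each $\chi_i$ in upper degree $2$, and let $S_+=(\chi_1,\dots,\chi_c)$. Elements and ideals of $S$ are always taken homogeneous. Write $\operatorname{Spec}^*S$ for the set of homogeneous primes and $Z(I)$ for the closed subset defined by an ideal $I$. The *cohomological support* [AB2, Po, IPS] of $X\in\mathsf D(E)$ is
$$V(X)=\{\mathfrak p\in\operatorname{Spec}^*S:\ \operatorname{Ext}_E(X,k)_{\mathfrak p}\ne0\}.$$

Let $\Delta\colon S\to S\otimes_kS$ be the algebra map $\chi_i\mapsto\chi_i\otimes1+1\otimes\chi_i$. For ideals $I,J$ put (compare [SU])
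$$I*J=\ker\bigl(S\xrightarrow{\Delta}S/I\otimes_kS/J\bigr),\qquad \operatorname{Join}(Z(I),Z(J))=Z(I*J).$$
The join is the closure of the image of the product of the two cones under addition. It therefore depends only on the two closed sets, and it distributes over finite unions. Note that $S_+*J=J$.

Deleting the vertex $S_+$ gives the projective supports of [IPS] and, for nonempty cones, the projective join. We keep the vertex so that zero modules need not be excluded.

### Previous results

Dao and Sanders [DS, Theorems 3.1 and 4.7] considered finitely generated modules over a complete intersection. They proved the join formula for the tensor product when $\operatorname{Tor}_{>0}(M,N)=0$, and for $\operatorname{Hom}(M,N)$ when $\operatorname{Ext}^{>0}(M,N)=0$.

The strongest results I know are those of Iyengar, Pollitz and Sanders. For dg $E$-modules $M,N$ that are **perfect over $R$**, they prove:

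* $V(M\otimes N)=\operatorname{Join}(V(M),V(N))$ [IPS, Theorem 6.1].
* $V(\operatorname{RHom}(M,N))=\operatorname{Join}(V(M),V(N))$, provided that $R$ is Gorenstein and $\operatorname{RHom}(M,N)$ is also perfect over $R$ [IPS, Corollary 6.4].

They ask whether the last hypothesis can be removed [IPS, Remark 6.5]. It is restrictive: for modules over a complete intersection, it holds only when the two projective supports are disjoint [AB2].

### New results

**Theorem A.** *Let $R$ be any local ring and let $M,N\in\mathsf D(E)$ be bounded. Then $V(M)$ and $V(N)$ are closed, and*
$$V(M\otimes N)=\operatorname{Join}(V(M),V(N))=V(\operatorname{RHom}(M,N)).$$

This removes both perfection and finite generation from the main theorem of [IPS]. It also answers their question affirmatively, without the Gorenstein hypothesis. For example, $V(\operatorname{RHom}(M,M))$ is the secant variety of $V(M)$ for every bounded $M$. Section 7 shows that neither formula survives if either argument is allowed to be unbounded.

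For arbitrary dg modules there is a version using annihilators. Put
$$\mathfrak a(X)=\operatorname{ann}_S\operatorname{Ext}_E(X,k),\qquad W(X)=Z(\mathfrak a(X)).$$
Always $V(X)\subseteq W(X)$. We call $X$ *tame* if $V(X)=W(X)$.

**Theorem B.** *For all $M,N\in\mathsf D(E)$ there is an equality of ideals $\mathfrak a(M\otimes N)=\mathfrak a(M)*\mathfrak a(N)$, and*
$$W(M\otimes N)=\operatorname{Join}(W(M),W(N))=W(\operatorname{RHom}(M,N)).$$

The two operations usually produce unbounded objects, so Theorem A cannot simply be iterated. For the dg modules considered in [IPS], the formulas nevertheless survive every iteration.

**Theorem C.** *Let $\mathcal W$ be the smallest class of objects of $\mathsf D(E)$ that contains those perfect over $R$ and is closed under $\otimes$ and $\operatorname{RHom}$. Every object of $\mathcal W$ is tame. Hence the conclusions of Theorem A hold for all $M,N\in\mathcal W$.*

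Given Theorem B, both of the other theorems are statements about tameness. The difficulty is that the Ext modules involved are not finitely generated over $S$. Moreover, there is no Künneth formula for $\operatorname{Ext}_E(\operatorname{RHom}(M,N),k)$. We use the Künneth formula for $\operatorname{Ext}_E(k,\operatorname{RHom}(M,N))$ instead, and Section 4 transfers information between these two modules.

## 2. Cohomology operators

We need the operators on the whole unbounded derived category. We construct them from connections, as is usual for Atiyah classes [BF].

### Connections

Let $D_i$ be the $R$-linear derivation of $E$ of degree $-1$ with $D_i(e_j)=\delta_{ij}$. It anticommutes with $\partial$. A *connection* on a dg module $X$ is a family of $R$-linear maps $\nabla_i\colon X\to X$ of degree $-1$ such that
$$\nabla_i(ax)=D_i(a)x+(-1)^{|a|}a\nabla_i(x).$$
Every semifree module has one: let $\nabla_i$ vanish on a basis. Given a connection, the maps
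$$\theta_i=-(\partial\nabla_i+\nabla_i\partial)$$
are $E$-linear chain maps of degree $-2$.

Let $\varphi$ be an $E$-linear chain map of any degree between modules with connections. Then $\nabla_i\varphi-(-1)^{|\varphi|}\varphi\nabla_i$ is $E$-linear and is a homotopy between $\theta_i\varphi$ and $\varphi\theta_i$. Using semifree resolutions, we obtain morphisms $\chi_i^X\colon X\to\Sigma^2X$ that commute with all morphisms in $\mathsf D(E)$, and in particular with each other. Thus $R[\chi]=R[\chi_1,\dots,\chi_c]$ acts centrally on $\mathsf D(E)$. On any module with a connection, semifree or not, $\theta_i$ represents $\chi_i^X$.

If $M,N$ are semifree with connections, then $\nabla_i\otimes1+1\otimes\nabla_i$ is a connection on $M\otimes_EN$. Likewise, $\varphi\mapsto\nabla_i\varphi-(-1)^{|\varphi|}\varphi\nabla_i$ is a connection on $\operatorname{Hom}_E(M,N)$. Hence
$$\begin{aligned}\chi_i^{M\otimes N}&=\chi_i^M\otimes N+M\otimes\chi_i^N,\\ \chi_i^{\operatorname{RHom}(M,N)}&=\operatorname{RHom}(M,\chi_i^N)-\operatorname{RHom}(\chi_i^M,N).\end{aligned}\tag{1}$$

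### The universal resolution

Let $\Gamma$ be the graded $R$-dual of $R[\chi]$. Following [AB1], put $U(X)=E\otimes_R\Gamma\otimes_RX$, with $E$ acting on the first factor and with differential
$$\partial^E\otimes1\otimes1+1\otimes1\otimes\partial^X+\sum_i(1\otimes\chi_i\otimes e_i-e_i\otimes\chi_i\otimes1).$$

The augmentation $U(X)\to X$ is a quasi-isomorphism for every $X$. Indeed, $E\otimes_RE=R\langle z\rangle\otimes_RE$ with $z_i=1\otimes e_i-e_i\otimes1$. This identifies the $R$-complex $U(X)$ with $R\langle z,w\mid\partial w_i=z_i\rangle\otimes_RX$, where the $w_i$ are divided power variables. The first factor is homotopy equivalent to $R$.

The connection $D_i\otimes1\otimes1$ on $U(X)$ has
$$\theta_i=1\otimes\chi_i\otimes1.\tag{2}$$
If $X$ is semiprojective over $R$, then $U(X)$ is semiprojective over $E$, as one sees by filtering by the degree in $\Gamma$. So (2) shows that our operators agree with those of [IPS, 3.2 and 5.2].

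### Three functors

Put
$$T(X)=\operatorname{Tor}^E(k,X),\qquad A(X)=\operatorname{Ext}_E(X,k),\qquad B(X)=\operatorname{Ext}_E(k,X).$$
These are killed by $\mathfrak m$, so they are graded $S$-modules. The module $A(X)$ is the graded $k$-dual $T(X)^*$, so $\mathfrak a(X)=\operatorname{ann}_ST(X)$. Put $\mathfrak b(X)=\operatorname{ann}_SB(X)$.

**Lemma 2.1.** *For all $M,N$ there are natural isomorphisms*
$$T(M\otimes N)\cong T(M)\otimes_kT(N),\qquad B(\operatorname{RHom}(M,N))\cong\operatorname{Hom}_k(T(M),B(N)).$$
*Under them, $\chi_i$ acts by $\chi_i\otimes1+1\otimes\chi_i$ and by $\varphi\mapsto\chi_i\varphi-\varphi\chi_i$, respectively.*

*Proof.* Take homology in the natural isomorphisms
$$k\otimes M\otimes N\simeq(k\otimes M)\otimes_k(k\otimes N),$$
$$\operatorname{RHom}(k,\operatorname{RHom}(M,N))\simeq\operatorname{Hom}_k(k\otimes M,\operatorname{RHom}(k,N)).$$
The actions are determined by (1) and naturality. ∎

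### The Koszul complex on $\mathfrak m$

Write $\operatorname{thick}(X)$ for the thick subcategory generated by $X$. By soft truncation, a bounded object lies in the thick subcategory generated by its homology modules, on which $E$ acts through $H_0(E)$.

Let $x_1,\dots,x_n$ generate $\mathfrak m$, and put $K=E\otimes_R\operatorname{Kos}^R(x_1,\dots,x_n)$. We use three standard facts.

* **(K1)** $K\otimes X$ is obtained from $X$ by taking successive cones of multiplication by the $x_l$, so it lies in $\operatorname{thick}(X)$. The natural map $\iota\colon X\to K\otimes X$ induces injections on $T$ and on $B$, because the $x_l$ act as zero on these functors.
* **(K2)** $\mathfrak m H(K\otimes X)=0$. In particular $H(K)$ has finite length, so $K\in\operatorname{thick}(k)$.
* **(K3)** $\operatorname{RHom}(K,X)\simeq\Sigma^{-n}K\otimes X$, naturally in $X$.

## 3. Proof of Theorem B

**Lemma 3.1.** *Let $P,Q$ be graded $S$-modules with annihilators $I,J$. Let $\chi_i$ act on $P\otimes_kQ$ by $1\otimes\chi_i\pm\chi_i\otimes1$, with a fixed sign, and on $\operatorname{Hom}_k(P,Q)$ by $\varphi\mapsto\chi_i\varphi-\varphi\chi_i$. Each of these modules has annihilator $I*J$.*

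*Proof.* The ring $S/I\otimes_kS/J$ acts faithfully on $P\otimes_kQ$, since the map $\operatorname{End}_k(P)\otimes_k\operatorname{End}_k(Q)\to\operatorname{End}_k(P\otimes_kQ)$ is injective. It also acts on $\operatorname{Hom}_k(P,Q)$, and acts faithfully on the submodule $P^*\otimes_kQ$, since $\operatorname{ann}P^*=I$. The sign does not matter, because the automorphism $\chi_i\mapsto-\chi_i$ preserves the homogeneous ideal $I$. ∎

**Proposition 3.2.** *For every $X\in\mathsf D(E)$ we have $\sqrt{\mathfrak a(X)}=\sqrt{\mathfrak b(X)}$.*

*Proof.* Let $s\in S$ have degree $d$, and let $\sigma\colon X\to\Sigma^dX$ be given by a homogeneous lift of $s$ to $R[\chi]$.

The objects $L$ for which $L\otimes\sigma$ is nilpotent form a thick subcategory. Indeed, let $L'\to L\to L''\to\Sigma L'$ be a triangle with $L'\otimes\sigma^a=0$ and $L''\otimes\sigma^b=0$. Then $L\otimes\sigma^b$ factors through a shift of $L'\otimes X\to L\otimes X$, so $L\otimes\sigma^{a+b}=0$. In the same way, the objects $L$ for which $\operatorname{RHom}(L,\sigma)$ is nilpotent form a thick subcategory.

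Suppose $s\in\mathfrak a(X)$. Then $k\otimes\sigma$ is a morphism in $\mathsf D(k)$ that vanishes on homology. It is therefore zero in $\mathsf D(k)$, and hence in $\mathsf D(E)$. By (K2), $K\otimes\sigma$ is nilpotent.

Suppose instead that $s\in\mathfrak b(X)$. Then $\operatorname{RHom}(k,\sigma)=0$ for the same reason. By (K2) and (K3), $K\otimes\sigma$ is again nilpotent.

In either case, the injections in (K1) show that a power of $s$ kills both $T(X)$ and $B(X)$. ∎

*Proof of Theorem B.* Lemmas 2.1 and 3.1 give
$$\mathfrak a(M\otimes N)=\mathfrak a(M)*\mathfrak a(N),\qquad \mathfrak b(\operatorname{RHom}(M,N))=\mathfrak a(M)*\mathfrak b(N).$$
Take zero sets and apply Proposition 3.2. ∎

## 4. From supports to annihilators

The condition $\mathfrak p\notin V(X)$ says only that each element of $A(X)$ is killed by some element outside $\mathfrak p$. We first show that one element works for an entire graded component. The tool is a lemma of Amitsur [Am], whose proof we include.

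**Lemma 4.1 (Amitsur).** *Let $u_1,\dots,u_n\colon P\to Q$ be $k$-linear maps, no nontrivial linear combination of which has finite rank. For each finite-dimensional $F\subseteq Q$ there is $t\in P$ such that $u_1t,\dots,u_nt$ are linearly independent modulo $F$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Passing to $Q/F$, assume $F=0$. Suppose that $u_1t,\dots,u_nt$ are dependent for all $t$.

Let $F_t$ be the span of $u_1t,\dots,u_{n-1}t$. Call $t$ *free over* a subspace $F'$ if these $n-1$ vectors are independent modulo $F'$. By induction, such a $t$ exists whenever $F'$ is finite-dimensional.

Choose $a$ free over $0$. Then $u_na\in F_a$. After subtracting a combination of $u_1,\dots,u_{n-1}$ from $u_n$, we may assume $u_na=0$.

If $b$ is free over $F_a$, then so is $a+b$. Thus there are scalars $\mu_i,\nu_i$ with
$$\sum_{i<n}\mu_iu_ib=u_nb=u_n(a+b)=\sum_{i<n}\nu_iu_i(a+b).$$
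Reducing modulo $F_a$ gives $\mu_i=\nu_i$. Then $\sum\nu_iu_ia=0$, so all $\nu_i$ vanish and $u_nb=0$.

Given any $t$, choose $b$ free over $F_a+F_t$. Both $b$ and $b+t$ are free over $F_a$, so $u_nt=0$. Thus $u_n=0$, a contradiction. ∎

**Lemma 4.2.** *If $\mathfrak p\notin V(X)$, then for each $j$ there is $s\notin\mathfrak p$ with $sA^j(X)=0$.*

*Proof.* Write $T=T(X)$, so that $A^j(X)=\operatorname{Hom}_k(T_j,k)$. Let $\mathfrak c$ be the ideal whose elements of degree $d$ are those $s$ for which $s\colon T_{j+d}\to T_j$ has finite rank. Since $\mathfrak c$ is finitely generated, one finite-dimensional subspace $F\subseteq T_j$ contains the images of all these maps.

For each $d\ge0$, choose $s_{d,1},\dots,s_{d,n_d}\in S^d$ lifting a basis of $(S/\mathfrak c)^d$. By Lemma 4.1 we can choose elements $t_{d,b}\in T_{j+d}$, for $d\ge0$ and $1\le b\le n_d$, one after another, so that the whole family $(s_{d,a}t_{d,b})_{d,a,b}$ is linearly independent modulo $F$. At each step one applies the lemma to the span of $F$ and the finitely many vectors already constructed.

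Choose $\varphi\in A^j(X)$ that vanishes on $F$ and satisfies $\varphi(s_{d,a}t_{d,b})=\delta_{ab}$. If $s=s'+\sum_a\lambda_as_{d,a}$ with $s'\in\mathfrak c$, then $(s\varphi)(t_{d,b})=\lambda_b$. Hence $\operatorname{ann}\varphi\subseteq\mathfrak c$.

Since $A(X)_{\mathfrak p}=0$, it follows that there is $s_1\in\mathfrak c\smallsetminus\mathfrak p$. The space $s_1A^j(X)$ is finite-dimensional, being the image of the transpose of a map of finite rank. So it is killed by some $s_2\notin\mathfrak p$. Take $s=s_1s_2$. ∎

For Theorem C we will also use the following stronger condition on $X$:

> $(\mathrm U_{\mathfrak p})$ For each integer $w$ there is $s\notin\mathfrak p$ with $sA^{\ge w}(X)=0$.

**Lemma 4.3.** *Let $g\colon X\to L$ be a morphism in $\mathsf D(E)$. Assume one of the following.*

* *(a) $\mathfrak p\notin V(X)$ and $L$ is bounded.*
* *(b) $X$ satisfies $(\mathrm U_{\mathfrak p})$ and $H_i(L)=0$ for $i\ll0$.*

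*Then a single $s\notin\mathfrak p$ kills the images of both $T(g)$ and $B(g)$.*

*Proof.* Let $\Omega$ be the multiplicative set of homogeneous elements of $R[\chi]$ whose images in $S$ lie outside $\mathfrak p$. The objects $L'$ with $\Omega^{-1}\operatorname{Ext}_E(X,L')=0$ form a thick subcategory $\mathcal T$. We claim that $K\otimes L\in\mathcal T$.

In case (a), Lemma 4.2 shows that $\mathcal T$ contains every product $k^I$, because $\operatorname{Ext}^j_E(X,k^I)=A^j(X)^I$. Every $k$-vector space is a summand of such a product, so it lies in $\mathcal T$. By (K2), $K\otimes L$ is a bounded object whose homology modules are $k$-vector spaces. This proves the claim.

In case (b), $\mathcal T$ similarly contains every product $\prod_{i\ge i_0}\Sigma^ik^{I_i}$. The object $k\otimes L$ is a complex of $k$-vector spaces whose homology vanishes in low degrees, so it is a summand of such a product. By (K2), $K\otimes L\in\operatorname{thick}(k\otimes L)\subseteq\mathcal T$.

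Thus some element of $\Omega$ kills the morphism $\iota g\colon X\to K\otimes L$. Its image $s\in S$ kills the images of $T(\iota g)$ and $B(\iota g)$. The maps $T(\iota)$ and $B(\iota)$ are injective, so $s$ kills the images of $T(g)$ and $B(g)$. ∎

The next lemma supplies a morphism to which Lemma 4.3 can be applied. It is in the spirit of Auslander–Buchweitz approximation [AuB].

**Lemma 4.4.** *For every $X\in\mathsf D(E)$ there is a morphism $g\colon X\to L$ with the following properties.*

1. *$H_i(L)=0$ for $i<0$. If $H_i(X)=0$ for $i\gg0$, then $L$ is bounded.*
2. *Every element of $\ker B(g)$ is killed by a power of $S_+$.*

*Proof.* Consider the graded $E$-submodule
$$U'=E\otimes_R(\Gamma\otimes_RX)_{\le0}\subseteq U(X).$$
Since $E$ lives in degrees $0,\dots,c$, we have $U'_i=U(X)_i$ for $i\le0$ and $U'_i=0$ for $i>c$. The differential sends the generators of $U'$ into $U(X)_{<0}\subseteq U'$, so $U'$ is a dg submodule.

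The augmentation $U'\to X$ is bijective on $H_i$ for $i<0$. Complete it to a triangle
$$U'\to X\xrightarrow{\,g\,}L\to\Sigma U'.$$
The long exact homology sequence gives property 1.

For property 2, it suffices to show that each element of $B(U')$ is killed by a power of $S_+$. The module $U'$ is the increasing union of the dg submodules
$$U'(n)=E\otimes_R(\Gamma_{\le2n}\otimes_RX)_{\le0}.$$
Each is stable under the connection on $U(X)$. By (2), any product of $n+1$ of the $\theta_i$ vanishes on $U'(n)$. Hence $S_+^{n+1}B(U'(n))=0$.

Since $R$ is noetherian, $k$ has a semifree resolution $P$ over $E$ whose basis lies in nonnegative degrees and is finite in each degree. A homogeneous $E$-linear map $P\to U'$ kills all but finitely many basis elements, because $U'_{>c}=0$. Its image therefore lies in some $U'(n)$. So each class in $B(U')$ comes from some $B(U'(n))$. ∎

## 5. Proof of Theorem A

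**Proposition 5.1.** *Bounded objects are tame. If $M$ and $N$ are tame, then so is $M\otimes N$.*

*Proof.* Let $M$ be bounded and $\mathfrak p\notin V(M)$. Lemma 4.3(a), applied to the identity of $M$, gives $\mathfrak a(M)\not\subseteq\mathfrak p$. So $M$ is tame.

For the second assertion we argue as in [IPS, Lemma 1.4]. The closed sets $V(M)$ and $V(N)$ have finitely many minimal primes. So there are finitely generated graded submodules $P\subseteq A(M)$ and $Q\subseteq A(N)$ with supports $V(M)$ and $V(N)$. By Lemma 2.1, $P\otimes_kQ$ embeds in $A(M\otimes N)$.

Let $\mathfrak p\notin V(M\otimes N)$. Then some $s\notin\mathfrak p$ kills a finite set of generators of $P\otimes_kQ$ over $S\otimes_kS$, and so kills all of $P\otimes_kQ$. By Lemma 3.1 and Theorem B,
$$\mathfrak p\notin\operatorname{Join}(V(M),V(N))=\operatorname{Join}(W(M),W(N))=W(M\otimes N).\qquad∎$$

**Proposition 5.2.** *Let $M$ be tame with $V(M)\neq\{S_+\}$, let $N$ be arbitrary, and put $X=\operatorname{RHom}(M,N)$. Suppose that $H_i(X)=0$ for $i\gg0$, or that $X$ satisfies $(\mathrm U_{\mathfrak p})$ for every $\mathfrak p\notin V(X)$. Then $X$ is tame.*

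*Proof.* Let $\mathfrak p\notin V(X)$, and take $g\colon X\to L$ from Lemma 4.4. Under either hypothesis, Lemma 4.3 gives $s\notin\mathfrak p$ with $sB(X)\subseteq\ker B(g)$. Thus
$$\text{every element of }sB(X)\text{ is killed by a power of }S_+.\tag{3}$$

By Theorem B and Proposition 3.2, $W(X)$ is the union of the sets $Z(\mathfrak q*\mathfrak b(N))$, where $\mathfrak q$ runs over the minimal primes of $V(M)=W(M)$. To prove $\mathfrak p\notin W(X)$, it suffices to show that $s\in\mathfrak q*\mathfrak b(N)$ for each such $\mathfrak q$.

The prime $\mathfrak q$ is minimal in the support of $A(M)$, so it is associated to $A(M)$. Hence a shift of $S/\mathfrak q$ embeds in $A(M)=T(M)^*$. By Lemma 2.1 we get, up to shift, an embedding
$$C=S/\mathfrak q\otimes_kB(N)\hookrightarrow\operatorname{Hom}_k(T(M),B(N))\cong B(X),$$
where $\chi_i$ acts on $C$ by $1\otimes\chi_i-\chi_i\otimes1$.

Since $V(M)\ne\{S_+\}$, we have $\mathfrak q\ne S_+$. Choose $i$ with $\chi_i\notin\mathfrak q$. We claim that $\chi_i$ acts injectively on $C$. Write a nonzero $z\in C$ as $\sum_{d\le d_0}z_d$, with $z_d\in(S/\mathfrak q)^d\otimes_kB(N)$ and $z_{d_0}\ne0$. The component of $\chi_iz$ in $(S/\mathfrak q)^{d_0+2}\otimes_kB(N)$ is $-(\chi_i\otimes1)z_{d_0}$. This is nonzero because $S/\mathfrak q$ is a domain, which proves the claim.

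Now (3) forces $sC=0$. By Lemma 3.1, $s\in\mathfrak q*\mathfrak b(N)$. ∎

*Proof of Theorem A.* By Proposition 5.1, the objects $M$, $N$ and $M\otimes N$ are tame. By Theorem B, it remains to show that $X=\operatorname{RHom}(M,N)$ is tame.

Since $M$ and $N$ are bounded, $H_i(X)=0$ for $i\gg0$. So Proposition 5.2 applies unless $V(M)=\{S_+\}$.

Assume $V(M)=\{S_+\}$. Then $W(X)=W(N)$ by Theorem B. Also $T(M)\ne0$, so $M'=K\otimes M$ is nonzero by (K1). Let $i$ be least with $H_i(M')\ne0$. By (K2),
$$T_i(M')=k\otimes_RH_i(M')=H_i(M').$$
A nonzero class in $H_i(M')$ therefore defines a morphism $u\colon\Sigma^iE\to M'$ with $T(u)$ injective. Consider
$$g=\operatorname{RHom}(u,N)\colon\ X'=\operatorname{RHom}(M',N)\longrightarrow\Sigma^{-i}N.$$
By Lemma 2.1, $B(g)$ is identified with $\operatorname{Hom}_k(T(u),B(N))$, which is surjective.

Let $\mathfrak p\notin V(X)$. By (K1) we have $X'\in\operatorname{thick}(X)$, so $\mathfrak p\notin V(X')$. Lemma 4.3(a), applied to $g$, gives $s\notin\mathfrak p$ that kills $B(N)$. By Proposition 3.2, $\mathfrak p\notin W(N)=W(X)$. ∎

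## 6. Proof of Theorem C

Let $y=y_1,\dots,y_r$, with $r\ge1$, be variables of upper degree $2$. Put $E[y]=E\otimes_RR[y]$, with $\partial y_l=0$. For a dg module $X$ on which the $y_l$ act, write $X/\!/y$ for the iterated mapping cone of $y_1,\dots,y_r$.

Let $\mathcal C$ be the class of objects of $\mathsf D(E)$ that are isomorphic, for some $r$, to a dg $E[y]$-module $X$ such that $X/\!/y$ is perfect over $E$.

**Lemma 6.1.** *$\mathcal W\subseteq\mathcal C$.*

*Proof.* Let $M$ be perfect over $R$. Let $y_i$ act on $U(M)\simeq M$ as $1\otimes\chi_i\otimes1$, for $1\le i\le c$. On $\Gamma$, each $\chi_i$ is surjective on the common kernel of $\chi_1,\dots,\chi_{i-1}$, and these surjections split over $R$. The common kernel of all the $\chi_i$ is $R$. So $U(M)/\!/y$ is quasi-isomorphic to a shift of $E\otimes_RM$, which is perfect over $E$. Thus $M\in\mathcal C$.

Now let $M,N\in\mathcal C$ be represented by dg modules over $E[y]$ and $E[y']$. We may take $M$ semifree over $E[y]$, and hence over $E$. Then $M\otimes_EN$ and $\operatorname{Hom}_E(M,N)$ are dg $E[y,y']$-modules that compute the derived functors. Up to shift, their iterated cones on $y,y'$ are
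$$(M/\!/y)\otimes(N/\!/y')\qquad\text{and}\qquad\operatorname{RHom}(M/\!/y,\,N/\!/y').$$
Both are perfect over $E$. So $\mathcal C$ is closed under the two operations. ∎

**Lemma 6.2.** *If $X\in\mathcal C$ and $\mathfrak p\notin V(X)$, then $X$ satisfies $(\mathrm U_{\mathfrak p})$.*

*Proof.* Take $X$ semifree over $E[y]$, with $X/\!/y$ perfect over $E$. Put $P=k[y]$, $\mathfrak n=(y)\subseteq P$, and
$$C=\operatorname{Hom}_E(U(X),k).$$
This is a dg module over $S\otimes_kP$ with $H(C)=A(X)$. The cohomology of $k\otimes_P^{\mathrm L}C\simeq C/\!/y$ is a shift of $A(X/\!/y)$, so it vanishes in upper degrees greater than some integer $b$.

Let $m\ge1$. The module $P/\mathfrak n^m$ has a finite filtration whose subquotients are copies of $k$ in upper degrees at most $2m-2$. Hence $H^j(P/\mathfrak n^m\otimes_P^{\mathrm L}C)=0$ for $j\ge b+2m$. Put $C_m=\Sigma^{2m}(\mathfrak n^m\otimes_P^{\mathrm L}C)$. The $S$-linear map induced by $\mathfrak n^m\subseteq P$ then gives surjections
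$$H^j(C_m)\twoheadrightarrow H^{j+2m}(C)\qquad\text{for }j\ge b.\tag{4}$$

Call a family of dg $S$-modules *uniform* if, for each $j$, a single $s\notin\mathfrak p$ kills $H^j$ of every member. By Lemma 4.2, the finite direct sums of copies of a fixed shift of $C$ form a uniform family.

Uniformity passes to extensions. Suppose that $0\to D'_m\to D_m\to D''_m\to0$ are exact and that the outer families are uniform. Choose $s''\notin\mathfrak p$, of degree $d$, killing all $H^j(D''_m)$. Then choose $s'\notin\mathfrak p$ killing all $H^{j+d}(D'_m)$. The product $s's''$ kills all $H^j(D_m)$.

The ideal $\mathfrak n^m$ has a linear free resolution of length $r-1$ over $P$. After totalization, the generators of its $l$-th term lie in upper degree $2(m+l)-l=2m+l$. Computed with this resolution, $C_m$ has a filtration by dg $S$-submodules with $r$ steps, whose $l$-th subquotient is a finite sum of copies of $\Sigma^{-l}C$, for $0\le l<r$. Neither the number of steps nor the shifts depend on $m$. Hence the family $(C_m)_{m\ge1}$ is uniform.

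Choose $s\notin\mathfrak p$ killing $H^b(C_m)$ and $H^{b+1}(C_m)$ for all $m$. By (4), $s$ kills $A^{\ge b+2}(X)$. For any given $w$, Lemma 4.2 handles the finitely many remaining degrees $j\ge w$. ∎

*Proof of Theorem C.* Each object of $\mathcal W$ is given by an expression in $\otimes$, $\operatorname{RHom}$ and objects perfect over $R$. We prove tameness by induction on the length of the expression. Proposition 5.1 handles the base case and tensor products.

Let $X=\operatorname{RHom}(M,N)$, where $M,N\in\mathcal W$ are tame. If $V(M)\ne\{S_+\}$, then $X$ is tame by Lemmas 6.1 and 6.2 and Proposition 5.2.

Suppose $V(M)=\{S_+\}$. Write $M$ as an expression in objects $M_1,\dots,M_n$ that are perfect over $R$. By Theorem B, the join of the $W(M_i)$ is $\{S_+\}$, so each $W(M_i)$ equals $\{S_+\}$.

Each $A(M_i)$ is finitely generated over $S$, because $M_i$ is perfect over $R$ [IPS, Lemma 5.3 and Proposition 5.6]. It is therefore finite-dimensional over $k$. So the minimal semifree resolution of $M_i$ has a finite basis, and $M_i$ is perfect over $E$.

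It follows that $M$ is perfect over $E$. Then $X\simeq\operatorname{RHom}(M,E)\otimes N$, and $\operatorname{RHom}(M,E)$ is bounded. So $X$ is tame by Proposition 5.1.

The join formulas now follow from Theorem B. ∎

## 7. Boundedness cannot be dropped from Theorem A

In the following examples, one argument is perfect over $R$ and the other is finite-dimensional in each degree and bounded on one side.

Let $R=k$ and $c=2$, so that $E$ is the exterior algebra on $e_1,e_2$. Let $M=E/(e_1)$. Then $A(M)=S/(\chi_2)$ and $V(M)=Z(\chi_2)$.

Let $P_n$ be the semifree module with basis $v_0,\dots,v_{n-1}$, where $|v_i|=2i$, $\partial v_0=0$ and $\partial v_i=e_2v_{i-1}$ for $i\ge1$. Then $A(P_n)\cong S/(\chi_1,\chi_2^n)$. Put
$$N=\bigoplus_{n\ge1}\Sigma^{-4n}P_n,\qquad N'=\bigoplus_{n\ge1}\operatorname{Hom}_E(\Sigma^{-4n}P_n,E).$$
Only finitely many summands contribute to any one degree. So $A(N)$ and $A(N')$ are direct sums of modules of finite length, and $V(N)=V(N')=\{S_+\}$. The join of either support with $V(M)$ is the line $Z(\chi_2)$. However,
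$$V(M\otimes N)=V(\operatorname{RHom}(N',M))=V(\operatorname{RHom}(M,N))=\operatorname{Spec}^*S.$$

For the first support, Lemma 2.1 gives $A(M\otimes P_n)\cong S/(\chi_2^n)$. The element
$$(\chi_1^{2n})_{n\ge1}\in\prod_{n\ge1}\bigl(S/(\chi_2^n)\bigr)^{4n}=A^0(M\otimes N),$$
where the superscript $4n$ denotes the graded component, has annihilator $\bigcap_n(\chi_2^n)=0$.

For the second, $\operatorname{RHom}(N',M)\simeq\prod_n\Sigma^{-4n}P_n\otimes M\simeq N\otimes M$, since the product is finite in each degree.

For the third, $N$ vanishes in positive degrees, so Proposition 5.2 shows that $\operatorname{RHom}(M,N)$ is tame. Since $\mathfrak a(N)=(\chi_1)$, Theorem B shows that its support is $\operatorname{Join}(Z(\chi_2),Z(\chi_1))=\operatorname{Spec}^*S$.
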